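\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\e{\mathrm e}\def\ii{\mathrm i}
\def\s{\sigma}\def\eps{\varepsilon}\def\Id{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}\DeclareMathOperator{\diag}{diag}

\title{Optimal resonance strips and resonance widths\\ for one-dimensional acoustic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li, Liu and Shao proved that the scattering resonances of a chain of $N$ acoustic resonators lie in some horizontal strip and have a linear density. We compute such a strip for every complex contrast and prove that both of its edges are optimal when the acoustic lengths are rationally independent. If the contrast also has nonnegative real part, the imaginary parts of the resonances are dense between the edges. For positive contrast $\delta$ and arbitrary lengths, we obtain the best possible lower bound on the resonance widths in terms of $N$, the contrast and the total acoustic length. We bound the remainder in the density law and show that its supremum tends to $2N-1$ at high contrast. Finally, as $\delta\to0_+$, the width of every branch of resonances is asymptotic to $c\delta^p$ with an integer $1\le p\le N$. We give $p$ and $c$ explicitly for each branch that is separated from the others at order $\delta$.
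\end{abstract}

\noindent\textbf{Key words.} Scattering resonance, propagation matrix, resonance-free region, resonance width, asymptotic expansion

\smallskip
\noindent\textbf{MSC codes.} 34L20, 34E05, 30C15, 35B34

\section{Introduction}
An open resonator loses energy by radiation. Its resonant frequencies are therefore complex, and the \emph{width} of a resonance, its distance to the real axis, measures how fast the mode decays. A large contrast between a resonator and its surroundings produces narrow resonances, the standard example being the Minnaert resonance of an air bubble in water \cite{Minnaert}. When several resonators are placed in a row, the outer ones shield the inner ones, and widths of very different sizes appear.

We consider $N$ resonators on the line, with density contrast $\delta$. Feppon, Cheng and Ammari \cite{FCA} described the subwavelength resonances of this system by a capacitance matrix. Huang, Li, Liu and Shao \cite{HLLS} identified all resonant wave numbers $k$ with the zeros of a trigonometric polynomial. Their distribution theorem \cite[Theorem 3.3]{HLLS} states that these zeros lie in a strip $C_1<\im k<C_2$ and have density $T/\pi$, where $T$ is the total acoustic length. The constants are not specified, except that one may take $C_2=0$ for $\delta>0$. They also expanded, as $\delta\to0$, the subwavelength resonances and those that tend to a simple zero of the limiting polynomial. Ammari, Li, Liu and Shao \cite[Theorem 2.3]{ALLS} treated multiple zeros through a frequency-dependent capacitance matrix. There, the branches that move by $\delta^{1/2}$ are expanded to order $\delta$, and the others are shown to move by $O(\delta)$; see \cite{ALLS2,AHL} for periodic and non-Hermitian systems. At this order no imaginary part is visible unless the first or the last layer is resonant.

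Several older results bear on the same problem. Avellar and Hale \cite{AH} described the projection of the zero set of an exponential polynomial by an equation on a torus. The classical bound for the remainder in the density of such zeros is the number of terms \cite{Langer}, which here can be $2^{2N-1}$. M\"obius recursions for layered media appear in \cite{Gibson,Iantchenko,ST}, and Sauter and Torres \cite{ST} use them for stability estimates at real frequencies. Osting and Weinstein \cite{OW} proved frequency-dependent lower bounds on widths and related the longest-lived resonances to quarter-wave stacks.

It remains to ask what the smallest strip is, which part of it the resonances occupy, and how small the individual widths are at high contrast. These are the questions of the present paper.

\subsection{Main results}
Let $r$ be the ratio of the wave speeds, $\s=\delta/r$, and let $t_1,\dots,t_{2N-1}$ be the acoustic lengths of the resonators and spacings; see \eqref{eq:t}.

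First, Theorem \ref{thm:strip} sharpens the distribution theorem of \cite{HLLS} for all complex $\s\ne0,\pm1$. A scalar recursion defines numbers $C_1^*,C_2^*$ such that $C_1^*\le\im k\le C_2^*$ for every resonance. For rationally independent lengths, hence for almost every chain, neither number can be improved. If in addition $\re\s\ge0$, the imaginary parts are dense in $[C_1^*,C_2^*]$. The remainder in the density law is at most $6N+9T(C_2^*-C_1^*)$.

Second, for $\s>0$, $\s\neq1$, and arbitrary lengths, Theorem \ref{thm:positive} gives
\begin{equation}\label{eq:universal}
\im k\le-\frac1T\ln\left|\frac{1+\s^N}{1-\s^N}\right|,
\end{equation}
and the logarithm is the best constant for each $N$ and $\s$. Proposition \ref{prop:parity} gives an arithmetic criterion for an edge to remain optimal when the lengths are rationally dependent.

Third, we study the limits $\delta\to0$ and $\delta\to\infty$ for arbitrary lengths. Theorem \ref{thm:expansion} expands every branch to order $\delta$. Theorem \ref{thm:width} shows that every width behaves like an integer power of $\delta$, and computes the leading term when the branch is separated from the others at order $\delta$. By Theorem \ref{thm:uniform}, the infimum of the widths has order $\delta^N$ if and only if no other length is an integer multiple of the middle length $t_N$, and the optimal remainder in the density law is $2N-1+O(\delta^{1/2})$.

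\subsection{Outlines}
Section \ref{sec:prelim} recalls the model and replaces its characteristic function by a polynomial in $2N-1$ variables. Section \ref{sec:strip} determines the strip, and Section \ref{sec:contrast} treats the high-contrast regimes. Section \ref{sec:conclusion} lists what remains open. Two technical proofs are placed in the appendices.

\section{Preliminaries}\label{sec:prelim}
In this section we state the facts that we take from \cite{HLLS} and prove Lemma \ref{lem:polydisc}, on which the description of the strip rests.

\subsection{Model setting}
Let $D\subset\R$ be a union of $N$ open intervals of lengths $\ell_1,\dots,\ell_N$, separated by spacings $s_1,\dots,s_{N-1}>0$. Let $v$ and $v/r$ be the wave speeds outside and inside $D$, with $r>0$, and let $\delta\in\C\setminus\{0\}$ be the ratio of the inner density to the outer one. A frequency $\omega=kv$ is resonant if there is a continuous $u\not\equiv0$ such that
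\begin{equation}\label{eq:model}
\begin{cases}
u''+k^2u=0\ \text{ in }\R\setminus\overline D,\qquad u''+r^2k^2u=0\ \text{ in }D,\\
u'|_{\rm inside}=\delta\,u'|_{\rm outside}\ \text{ on }\partial D,\\
u'=\pm\ii ku\ \text{ for large }\pm x.
\end{cases}
\end{equation}
We discard the trivial value $k=0$ and call the other wave numbers $k$ \emph{resonances}. Put
\begin{equation}\label{eq:t}
n=2N-1,\quad \bm t=(r\ell_1,s_1,r\ell_2,\dots,s_{N-1},r\ell_N),\quad T=\sum_{j=1}^nt_j,\quad \s=\frac\delta r,\quad\tau=\frac{1-\s}{1+\s}.
\end{equation}
The resonators and the spacings together form the $n$ \emph{layers}. We assume $\s\ne0,\pm1$, so that $\tau\ne0,\pm1$. There are no resonances for $\s=\pm1$.

\subsection{Propagation matrix and M\"obius transformation}
Let
\[
M(z)=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad
\Theta_j=\begin{pmatrix}\cos t_jk&\sin t_jk\\-\sin t_jk&\cos t_jk\end{pmatrix},\qquad
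\zeta_j(k)=-\e^{2\ii t_jk}.
\]
A \emph{run} of a set $S\subset\{1,\dots,n\}$ is a maximal block of consecutive elements, and $c(S)$ is the number of runs. By \cite[Section 2.2 and Theorem 3.1]{HLLS}, the resonances are the zeros of
\begin{align}
f(k;\s)&=\frac{(4\s)^N}{2(1+\s)^{2N}}\,(1,\ii)\,M(\s^{-1})\Theta_nM(\s)\Theta_{n-1}\cdots M(\s^{-1})\Theta_1M(\s)\binom1{-\ii}\label{eq:fprod}\\
&=\e^{-\ii Tk}\sum_{S\subset\{1,\dots,n\}}\tau^{2c(S)}\prod_{j\in S}\zeta_j(k),\label{eq:fsum}
\end{align}
and there are infinitely many of them \cite[Theorem 3.3]{HLLS}. We count them with multiplicity. Formula \eqref{eq:fsum} also shows that $f(k;\s)=f(k;1/\s)$, and that $f$ is holomorphic at $\s=0$ with $f(k;0)=\prod_j(-2\ii\sin t_jk)$.

We now let the $\zeta_j$ vary independently. For $z\in\C^n$ and $\tau_\pm=\tau^{\pm1}$, define
\[
P_\pm(z)=(\tau_\pm,1)\,Z_nUZ_{n-1}\cdots UZ_1\binom{\tau_\pm}1,\qquad
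U=\begin{pmatrix}1&\tau\\\tau&1\end{pmatrix},\quad Z_j=\begin{pmatrix}z_j&0\\0&1\end{pmatrix}.
\]
These polynomials are affine in each variable, and $P_\pm(0)=1$. Multiplying out gives $P_+(z)=\sum_S\tau^{2c(S)}\prod_{j\in S}z_j$. This proves the first of the identities
\begin{equation}\label{eq:fP}
f(k;\s)=\e^{-\ii Tk}P_+(\zeta(k)),\qquad P_+(z)=\tau^2z_1\cdots z_n\,P_-(z_1^{-1},\dots,z_n^{-1}),
\end{equation}
and the second follows by exchanging the two coordinates of $\C^2$.

The matrix $U$ acts by the M\"obius transformation $\phi(w)=(w+\tau)/(1+\tau w)$. For $0\le b<1/|\tau|$, it maps the disc $|w|\le b$ onto the disc with centre $(\tau-\bar\tau b^2)/(1-|\tau|^2b^2)$ and radius $|1-\tau^2|b/(1-|\tau|^2b^2)$. Hence
\begin{equation}\label{eq:Phi}
\Phi(b):=\max_{|w|\le b}|\phi(w)|=\frac{|\tau-\bar\tau b^2|+|1-\tau^2|\,b}{1-|\tau|^2b^2}.
\end{equation}
By the maximum principle $\Phi$ is strictly increasing, and it tends to $\infty$ as $b\to1/|\tau|$. We set $\Phi(b)=\infty$ for $1/|\tau|\le b\le\infty$. For $R\in(0,\infty)^n$, define
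\begin{equation}\label{eq:rec}
b_1=|\tau_\pm|R_1,\qquad b_{j+1}=R_{j+1}\Phi(b_j),\qquad\Psi_\pm(R)=|\tau_\pm|\,b_n.
\end{equation}

\begin{lemma}\label{lem:polydisc}
The polynomial $P_\pm$ has no zero in the polydisc $\{|z_j|\le R_j\text{ for all }j\}$ if and only if $\Psi_\pm(R)<1$. If $\Psi_\pm(R)=1$, its zeros in this polydisc lie on the torus $\{|z_j|=R_j\text{ for all }j\}$.
\end{lemma}

\begin{proof}
Put $w_1=\tau_\pm z_1$ and $w_{j+1}=z_{j+1}\phi(w_j)$. By induction, as long as $b_j<\infty$, the range of $w_j$ over the polydisc is exactly the disc $|w|\le b_j$. If $b_n<\infty$, then $1+\tau w_j\ne0$ for $j<n$, and
\[
P_\pm(z)=(1+\tau_\pm w_n)\prod_{j<n}(1+\tau w_j).
\]
So there is a zero if and only if $|\tau_\pm|b_n\ge1$. If $b_n=\infty$, let $j<n$ be the first index with $b_j\ge1/|\tau|$. Choose $z_1,\dots,z_j$ so that $w_j=-1/\tau$, and let $z_{j+1}=0$. Then $Z_{j+1}U(w_j,1)^\top=0$, so $P_\pm(z)=0$.

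If $\Psi_\pm(R)=1$, a zero satisfies $|w_n|=b_n$. Since $|w_{j+1}|\le|z_{j+1}|\Phi(|w_j|)$ and $\Phi$ is strictly increasing, downward induction gives
\begin{equation}\label{eq:extremal}
|z_j|=R_j,\quad|w_j|=b_j\quad(j\le n),\qquad|\phi(w_j)|=\Phi(b_j)\quad(j<n).
\end{equation}
This proves the last assertion.
\end{proof}

\section{Distribution of resonant frequencies}\label{sec:strip}
We first determine the strip for complex contrast (Theorem \ref{thm:strip}), and then derive closed-form bounds for positive contrast (Theorem \ref{thm:positive}).

\subsection{The optimal strip}
Let $R(y)=(\e^{-2t_jy})_{j=1}^n$, so that $|\zeta_j(k)|=R_j(\im k)$. The function $y\mapsto\Psi_\pm(R(y))$ is continuous with values in $(0,\infty]$. It decreases from $\infty$ to $0$, strictly where it is finite. Thus the equations
\begin{equation}\label{eq:C}
\Psi_-\bigl(R(-C_1^*)\bigr)=1,\qquad\Psi_+\bigl(R(C_2^*)\bigr)=1
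\end{equation}
define real numbers $C_1^*,C_2^*$, which depend continuously on $\bm t$.

Let $Y$ be the closure of the set of imaginary parts of the resonances, and let $\mathcal N(x_1,x_2)$ be the number of resonances with $x_1<\re k<x_2$. By Kronecker's theorem, the closure of the curve $g(x)=(\e^{2\ii t_jx})_j$, $x\in\R$, in the unit torus $\mathbb T^n$ is the group
\begin{equation}\label{eq:G}
G=\Bigl\{g\in\mathbb T^n:\ \prod_jg_j^{q_j}=1\text{ for all }\bm q\in\Z^n\text{ with }\langle\bm q,\bm t\rangle=0\Bigr\}.
\end{equation}
The next lemma is the principle of Avellar and Hale \cite{AH}; we include its proof. Vectors are multiplied componentwise.

\begin{lemma}\label{lem:torus}
We have $y\in Y$ if and only if $P_+(g\,\zeta(\ii y))=0$ for some $g\in G$. In this case, for each $\eta>0$, every sufficiently long interval contains the real part of a resonance with $|\im k-y|<\eta$.
\end{lemma}

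\begin{proof}
Since $\zeta(k+x)=g(x)\zeta(k)$, necessity follows from the compactness of $G$. Conversely, suppose that $k\mapsto P_+(g\zeta(k))$ vanishes at $\ii y$. This function tends to $1$ as $\im k\to+\infty$, so the zero is isolated. By Rouch\'e's theorem, $g$ has an open neighbourhood $O\subset G$ such that $f$ has a zero within $\eta$ of $x+\ii y$ whenever $g(x)\in O$. Finitely many translates $g(-x_i)O$ cover $G$. Hence for every $x$ we have $g(x+x_i)\in O$ for some $i$.
\end{proof}

\begin{theorem}\label{thm:strip}
Let $\s\in\C\setminus\{0,\pm1\}$.
\begin{enumerate}
\item Every resonance satisfies $C_1^*\le\im k\le C_2^*$.
\item If $t_1,\dots,t_n$ are rationally independent, then $C_1^*,C_2^*\in Y$. If moreover $\re\s\ge0$, then
\[
Y=[C_1^*,C_2^*].
\]
\item For all $\bm t$ and all $x_1<x_2$,
\[
\Bigl|\mathcal N(x_1,x_2)-\frac T\pi(x_2-x_1)\Bigr|\le6N+9T(C_2^*-C_1^*).
\]
\end{enumerate}
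\end{theorem}

\begin{proof}
Statement (1) follows from \eqref{eq:fP} and Lemma \ref{lem:polydisc}, applied to $P_+$ if $\im k>C_2^*$ and to $P_-$ if $\im k<C_1^*$. Statement (3) is proved in Appendix \ref{app:count}.

For (2), we have $G=\mathbb T^n$, so $y\in Y$ if and only if $P_+$ vanishes somewhere on the torus with radii $R=R(y)$. By Lemma \ref{lem:polydisc} and \eqref{eq:fP}, this holds for $y=C_1^*$ and $y=C_2^*$. Now let $\re\s\ge0$, that is, $|\tau|\le1$, and suppose that $P_+$ has no zero on this torus. We show in two steps that $y\notin[C_1^*,C_2^*]$. The first step is a special case of the construction of the order of a component of an amoeba complement \cite{FPT}.

\textbf{Step 1.} With the other variables on their circles, the number of zeros of $z_j\mapsto P_+(z)$ in $|z_j|<R_j$ is $0$ or $1$. By the argument principle, it does not depend on those variables. Let $S$ be the set of $j$ for which it is $1$, and put
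\[
Q(z)=P_+(\tilde z)\prod_{j\in S}z_j,\qquad\tilde z_j=\begin{cases}R_j/z_j,&j\in S,\\R_jz_j,&j\notin S.\end{cases}
\]
The polynomial $Q$ is affine in each variable. It does not vanish when one variable is in the closed unit disc $\overline{\mathbb D}$ and the others are on $\mathbb T$. Suppose that it has no zero on $\overline{\mathbb D}^{\,l}\times\mathbb T^{n-l}$. Then the number of zeros of $z_{l+1}\mapsto Q(z)$ in the disc is constant as the other variables range over the connected set $\overline{\mathbb D}^{\,l}\times\mathbb T^{n-l-1}$, so it is $0$. By induction, $Q$ has no zero on $\overline{\mathbb D}^{\,n}$.

\textbf{Step 2.} In particular, the coefficient of each monomial $z_j$ in $Q$ is smaller in modulus than $Q(0)$. This means that
\[
|\tau|^{2c(S\cup\{i\})}R_i<|\tau|^{2c(S)}\quad(i\notin S),\qquad
|\tau|^{2c(S\setminus\{j\})}<|\tau|^{2c(S)}R_j\quad(j\in S).
\]
If $S$ is neither empty nor all of $\{1,\dots,n\}$, choose adjacent indices $i\notin S$ and $j\in S$. Neither adding $i$ nor removing $j$ increases the number of runs. Since $|\tau|\le1$, we get $R_i<1<R_j$. This is impossible, because $R_i=\e^{-2t_iy}$ and $R_j=\e^{-2t_jy}$. If $S$ is empty, Step 1 and Lemma \ref{lem:polydisc} give $y>C_2^*$. If $S=\{1,\dots,n\}$, then $Q(z)$ is a multiple of $P_-(R(-y)z)$ by \eqref{eq:fP}, and we get $y<C_1^*$.
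\end{proof}

\begin{remark}
Rationally independent vectors are dense, so $C_1^*$ and $C_2^*$ are the best bounds that depend continuously on $\bm t$. When $Y=[C_1^*,C_2^*]$, Lemma \ref{lem:torus} shows that every open substrip contains a set of resonances of positive lower density.
\end{remark}

\begin{remark}
The identity $Y=[C_1^*,C_2^*]$ fails for every real $\s<0$, $\s\ne-1$, when $N\ge2$. In this case $\tau^2>1$. The polynomials $P_+(z_1,0,\dots,0)=1+\tau^2z_1$ and $P_-(0,z_2,0,\dots,0)=1+\tau^2z_2$ vanish inside the unit disc, so $C_1^*<0<C_2^*$. On the other hand, $U$ multiplies the form $|x_2|^2-|x_1|^2$ by $1-\tau^2$, and $Z_j$ preserves it if $|z_j|=1$. Since $P_+$ is the second entry of $UZ_n\cdots UZ_1U(0,1)^\top$, we have $|P_+|^2\ge(1-\tau^2)^{2N}$ on $\mathbb T^n$. Hence $0\notin Y$.
\end{remark}

\subsection{The case \boldmath$\delta>0$}
Since $f(k;\s)=f(k;1/\s)$, we may assume $0<\s<1$. Then $0<\tau<1$, and \eqref{eq:Phi} becomes
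\begin{equation}\label{eq:Phireal}
\Phi(b)=\frac{b+\tau}{1+\tau b}\quad(0\le b\le1),\qquad\Phi(b)=\frac{b-\tau}{1-\tau b}\quad(1\le b<1/\tau).
\end{equation}

\begin{theorem}\label{thm:positive}
Let $0<\s<1$ and $L_j=\artanh(\s^j)+\artanh(\s^{2N-j})$.
\begin{enumerate}
\item For all $\bm t$,
\begin{equation}\label{eq:twosided}
\Bigl(\sum_{j=1}^n\frac{t_j}{L_j}\Bigr)^{-1}\le-C_2^*\le\min_j\frac{L_j}{t_j}.
\end{equation}
In particular, $C_2^*=-2\s^N/t_N+O(\s^{N+1})$ as $\s\to0$.
\item Every resonance satisfies \eqref{eq:universal}. For no $N$ and $\s$ can the logarithm be replaced by a larger number independent of $\bm t$.
\item If $N=1$, then $C_1^*=C_2^*=(\ln\tau)/t_1$. If $N\ge2$ and $t_*=\min(t_1,t_n)$, then $C_1^*\ge-\artanh(\s)/t_*$, and $C_1^*=-\s/t_*+O(\s^2)$ as $\s\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\beta_l=(1-\s^l)/(1+\s^l)$ for $l\ge1$. Then $\beta_1=\tau$, and \eqref{eq:Phireal} gives $\Phi(\beta_l)=\beta_{l+1}$ and $\Phi(1/\beta_{l+1})=1/\beta_l$. Let $R^{(j)}$ have $j$th entry $\e^{2L_j}=1/(\beta_j\beta_{2N-j})$ and all other entries $1$. The recursion \eqref{eq:rec} for $\Psi_+$ gives $b_l=\beta_l$ for $l<j$ and $b_l=1/\beta_{2N-l}$ for $l\ge j$. Hence $\Psi_+(R^{(j)})=1$. Since $R(-L_j/t_j)\ge R^{(j)}$ componentwise and $\Psi_+$ is nondecreasing, the upper bound in \eqref{eq:twosided} follows.

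By Hadamard's three-circles theorem, $\ln\Phi(b)$ is a convex nondecreasing function of $\ln b$. Therefore $\ln\Psi_+$ is a convex function of $\ln R=(\ln R_j)_j$, with values in $(-\infty,\infty]$. For $\gamma=(\sum_jt_j/L_j)^{-1}$, the vector $\ln R(-\gamma)$ is the convex combination of the $\ln R^{(j)}$ with weights $\gamma t_j/L_j$. Thus $\Psi_+(R(-\gamma))\le1$, which is the lower bound. The asymptotic formula follows since $L_N/L_j=O(\s)$ for $j\ne N$.

For (2), the function $x\mapsto\artanh(\s^x)$ is convex on $(0,\infty)$, being a sum of exponentials with positive coefficients. So $L_j\ge L_N=\ln\frac{1+\s^N}{1-\s^N}$, and \eqref{eq:twosided} gives $L_N/T\le-C_2^*\le L_N/t_N$. The first inequality proves \eqref{eq:universal}. Optimality follows from the second and Theorem \ref{thm:strip}(2), on taking rationally independent lengths with $t_N/T\to1$.

For (3), the case $N=1$ is immediate from \eqref{eq:C}. Let $N\ge2$ and use the recursion for $\Psi_-$. At $y=\artanh(\s)/t_*$ we have $R_j(y)\le1$ for all $j$ and $R_1(y),R_n(y)\le\tau$. Since $\Phi(1)=1$, it follows that $b_j\le1$ for $j<n$ and $b_n\le\tau$. So $\Psi_-(R(y))\le1$, that is, $-C_1^*\le y$.

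Now take $y=-C_1^*$, so that $0<y=O(\s)$, $b_1\ge1-O(\s)$ and $b_n=\tau$. By \eqref{eq:Phireal}, $\Phi(1-\eta)\ge1-2\s\eta$ for $0\le\eta\le1$. Inductively, $b_j\ge1-O(\s)$ and $\Phi(b_j)\ge1-O(\s^2)$ for $j<n$. Hence $\tau\ge\e^{-2t_ny}(1-O(\s^2))$, so $y\ge\s/t_n-O(\s^2)$. Transposition shows that $P_-$ is unchanged when the order of its variables is reversed. By Lemma \ref{lem:polydisc}, $C_1^*$ is unchanged when $\bm t$ is reversed, so the same bound holds with $t_1$.
\end{proof}

For rationally dependent lengths an edge need not be optimal. The obstruction is a parity condition.

\begin{proposition}\label{prop:parity}
Let $0<\s<1$ and $i\in\{1,2\}$, and let $b_j$ be the numbers \eqref{eq:rec} in the equation \eqref{eq:C} for $C_i^*$. Assume $b_j\ne1$ for $j<n$, and put $\eta_0=1$, $\eta_j=\operatorname{sgn}(1-b_j)$ for $0<j<n$, and $\eta_n=-1$. Then $C_i^*\in Y$ if and only if
\[
\sum_{j:\ \eta_{j-1}=\eta_j}q_j\ \text{ is even for all }\bm q\in\Z^n\text{ with }\langle\bm q,\bm t\rangle=0.
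\]
\end{proposition}

\begin{proof}
We have $|\phi(w)|^2-1=(1-\tau^2)(|w|^2-1)/|1+\tau w|^2$. So on the circle $|w|=b_j$, $j<n$, the maximum of $|\phi|$ is attained only at $w=\eta_jb_j$, where $\phi(w)=\eta_j\Phi(b_j)$. By \eqref{eq:extremal} and $w_n=-1/\tau_\pm$, the only zero of $P_\pm$ on the extremal torus is $z_j=\eta_{j-1}\eta_jR_j$. By Lemma \ref{lem:torus} and \eqref{eq:fP}, $C_i^*\in Y$ if and only if $(-\eta_{j-1}\eta_j)_j\in G$. Now apply \eqref{eq:G}.
\end{proof}

\begin{remark}
If $b_j=1$ for some $j<n$, the phase of $w_j$ is free, and the single extremal point is replaced by a closed curve, which $G$ must meet. For the upper edge the $b_j$ increase, so the $\eta_j$ change sign once. The extremal phases are then those of a quarter-wave stack with one half-wave layer, in agreement with the structures in \cite{OW}.
\end{remark}

\section{Resonance widths in the high-contrast regimes}\label{sec:contrast}
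In this section $\bm t$ is arbitrary and fixed, and constants may depend on it. We consider $\s\to0$. The results for $\delta\to\infty$ are obtained by replacing $\s$ with $r/\delta$.

\subsection{Amplitudes of resonant modes}
Let $\eps$ be a square root of $\s$, positive if $\s>0$. Put $\theta_j=t_jk$, $E=\bigcup_j(\pi/t_j)\Z$, and
\[
K_j=\begin{pmatrix}\eps^{-1}\sin\theta_j&-\cos\theta_j\\\cos\theta_j&\eps\sin\theta_j\end{pmatrix},\qquad
\Lambda_j=\begin{pmatrix}\cot\theta_j&\csc\theta_j\\\csc\theta_j&\cot\theta_j\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Conjugation by $M(\eps)$ turns $M(\s^{-1})\Theta_jM(\s)$ into $\Omega K_j$ and $\Theta_j$ into $K_j\Omega$. Since $\Omega^2=-\Id$, formula \eqref{eq:fprod} becomes
\begin{equation}\label{eq:fK}
f(k;\s)=\frac{(-2\ii\eps)^n}{(1+\s)^{2N}}\,(1,\ii\eps)\,K_n\cdots K_1\binom1{-\ii\eps}.
\end{equation}
Starting from any $a_1^-\ne0$, define amplitudes by
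\begin{equation}\label{eq:amp}
a_0^+=-\ii\eps a_1^-,\qquad V_j=(a_j^-,a_{j-1}^+)^\top,\qquad V_{j+1}=K_jV_j.
\end{equation}
Then $k$ is a resonance if and only if $a_{n+1}^-=-\ii\eps a_n^+$. For $k\notin E$, the recursion is equivalent to
\begin{equation}\label{eq:layer}
(a_j^-,a_j^+)^\top=\eps\Lambda_j\,(a_{j-1}^+,a_{j+1}^-)^\top.
\end{equation}
Write $\bm a=(a_1^-,a_1^+,\dots,a_n^-,a_n^+)^\top$, let $e_j^\pm$ be the corresponding basis of $\C^{2n}$, and let $\Lambda=\diag(\Lambda_1,\dots,\Lambda_n)$. Let $X_0$ exchange $e_j^+$ and $e_{j+1}^-$ for $j<n$ and annihilate $e_1^-,e_n^+$. Let $X_1$ be the orthogonal projection onto the span of $e_1^-,e_n^+$, and put $X=X_0-\ii\eps X_1$. At a resonance $k\notin E$ we have
\begin{equation}\label{eq:system}
\bm a=\eps\Lambda X\bm a.
\end{equation}
For $0\le l\le n$, let $F_l(k)$ be $\prod_{j\le l}\sin\theta_j$ times the leading principal minor of order $2l$ of $\Id-\eps\Lambda X$.

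\begin{lemma}\label{lem:minor}
We have $F_l(k)\,a_1^-=\eps^la_{l+1}^-$ for $l<n$, and $f=(-2\ii)^n(1+\s)^{-2N}F_n$. In particular, each $F_l$ is entire.
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. Let $A$ be the leading $2l\times2l$ block of $\Lambda^{-1}-\eps X$. It is tridiagonal, with superdiagonal $\csc\theta_1,-\eps,\csc\theta_2,\dots,-\eps,\csc\theta_l$. By \eqref{eq:layer}, $A(a_1^-,\dots,a_l^+)^\top=\eps h\,e_l^+$, where $h=a_{l+1}^-$ if $l<n$ and $h=a_{n+1}^-+\ii\eps a_n^+$ if $l=n$. Cramer's rule gives $a_1^-\det A=(-\eps)^lh\prod_{j\le l}\csc\theta_j$. Since $\det\Lambda_j=-1$, this says $F_l\,a_1^-=\eps^lh$. For $l=n$, compare with \eqref{eq:fK}.
\end{proof}

\begin{lemma}\label{lem:flux}
As $\s\to0_+$, uniformly over all resonances $k$,
\begin{equation}\label{eq:flux}
-\im k=\frac{2\s\,(|a_1^-|^2+|a_n^+|^2)}{\sum_jt_j(|a_j^-|^2+|a_j^+|^2)}\,(1+O(\eps)).
\end{equation}
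If $m\in\{1,\dots,n\}$ maximizes $|a_m^-|^2+|a_m^+|^2$, then, with $c>0$ independent of $k$ and $\s$,
\begin{equation}\label{eq:lower}
-\im k\ge c\,\s\max\Bigl\{\prod_{j<m}\Bigl(1+\frac{|\sin\theta_j|}\eps\Bigr)^{-2},\ \prod_{j>m}\Bigl(1+\frac{|\sin\theta_j|}\eps\Bigr)^{-2}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=-\im k$ and normalize $|\bm a|=1$. By Theorem \ref{thm:positive}, $0<\gamma=O(\s)$. Let $A_j^\pm=a_j^-\mp\ii\eps a_{j-1}^+$. Then \eqref{eq:amp} gives $\e^{\pm\ii\theta_j}A_j^\pm=a_j^+\pm\ii\eps a_{j+1}^-$. Hence the flux $\mathcal J_j=4\eps\im(a_{j-1}^+\overline{a_j^-})$ satisfies
\[
\mathcal J_j=|A_j^+|^2-|A_j^-|^2,\qquad\mathcal J_{j+1}=\e^{2\gamma t_j}|A_j^+|^2-\e^{-2\gamma t_j}|A_j^-|^2.
\]
Moreover, $\mathcal J_1=-4\s|a_1^-|^2$ and $\mathcal J_{n+1}=4\s|a_n^+|^2$. Summing over $j$ yields
\[
4\s(|a_1^-|^2+|a_n^+|^2)=\sum_j\bigl[(\e^{2\gamma t_j}-1)|A_j^+|^2+(1-\e^{-2\gamma t_j})|A_j^-|^2\bigr].
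\]
Since $|A_j^+|^2=|a_j^-|^2+O(\eps)$ and $|A_j^-|^2=|a_j^+|^2+O(\eps)$, this proves \eqref{eq:flux}.

The second row of $K_m$ and the first row of $K_m^{-1}$ are bounded. So $|a_m^-|+|a_m^+|\le C\min(|V_m|,|V_{m+1}|)$, and both $|V_m|$ and $|V_{m+1}|$ are bounded below. Also $\|K_j^{\pm1}\|\le C(1+|\sin\theta_j|/\eps)$, $|V_1|\le2|a_1^-|$ and $|V_{n+1}|\le2|a_n^+|$. Now \eqref{eq:lower} follows from \eqref{eq:flux}, because $V_m=K_{m-1}\cdots K_1V_1$ and $V_{m+1}=K_{m+1}^{-1}\cdots K_n^{-1}V_{n+1}$.
\end{proof}

\subsection{Asymptotic expansions of resonances}
Fix $k_0\in E$, and put $\theta_j^0=t_jk_0$ and $I=\{j:\theta_j^0\in\pi\Z\}$. Since $f(\cdot;0)$ vanishes to order $|I|$ at $k_0$, exactly $|I|$ resonances tend to $k_0$ as $\s\to0$. Put $d_j=0$ for $j\in I$, $d_j=\cot\theta_j^0$ for the other $j\in\{1,\dots,n\}$, and $d_0=d_{n+1}=-\ii$. Let $J=J^\top$ and $B=B^\top$ be the matrices indexed by $I$ with entries
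\begin{equation}\label{eq:JB}
J_{j,j+1}=\frac{\cos\theta_j^0}{\sqrt{t_jt_{j+1}}},\qquad
B_{jj}=\frac{d_{j-1}+d_{j+1}}{t_j},\qquad
B_{j,j+2}=\frac{\cos\theta_j^0}{\sqrt{t_jt_{j+2}}\,\sin\theta_{j+1}^0}\quad(j+1\notin I),
\end{equation}
whenever the row and column indices belong to $I$. All other entries on or above the diagonal are zero.

For $S\subset\{1,\dots,n\}$, let $J^S$ and $B^S$ be the principal submatrices indexed by $S\cap I$. For $\mu\in\R$, let $q_S=\dim\ker(J^S-\mu)$, and let $B_\mu^S$ be the compression of $B^S$ to this kernel, that is, its restriction followed by the orthogonal projection onto the kernel. Define
\[
\chi_S(\mu,\nu)=\prod_{j\in S\cap I}t_j\prod_{j\in S\setminus I}\sin\theta_j^0\prod_{\mu'\ne\mu}(\mu-\mu')\cdot\det(\nu-B_\mu^S),
\]
where $\mu'$ runs over the eigenvalues of $J^S$ with multiplicity. Empty products and determinants equal $1$. We omit $S$ when $S=\{1,\dots,n\}$.

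Finally, let $W$ be the matrix with columns $t_j^{-1/2}(e_j^-+\cos\theta_j^0\,e_j^+)$, $j\in I$, and set
\[
\widetilde\Lambda=\Lambda-\frac{WW^\top}{k-k_0},\qquad H=W^\top X(\Id-\eps\widetilde\Lambda X)^{-1}W.
\]
The following proposition is proved in Appendix \ref{app:minor}.

\begin{proposition}\label{prop:minor}
Let $k=k_0+\mu\eps+\nu\eps^2$, with $\mu\in\R$ fixed. As $\eps\to0$ in $\C$, uniformly for bounded $\nu\in\C$, the following hold.
\begin{enumerate}
\item $\widetilde\Lambda=O(1)$ and $H=J+\eps B+O(\eps^2)$.
\item If $S=\{1,\dots,l\}$, where $l=n$ or $l\notin I$, then, with a fixed sign,
\[
F_l(k)=\pm\eps^{|S\cap I|+q_S}\bigl(\chi_S(\mu,\nu)+O(\eps)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:expansion}
As $\s\to0$ in $\C$, the resonances tending to $k_0$ are
\begin{equation}\label{eq:expansion}
k=k_0+\mu\s^{1/2}+\nu\s+O\bigl(|\s|^{1+1/(2q)}\bigr).
\end{equation}
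Here $\mu$ runs over the distinct eigenvalues of $J$, $q$ is the multiplicity of $\mu$, and $\nu$ runs over the $q$ eigenvalues of $B_\mu$, counted with algebraic multiplicity.
\end{theorem}

\begin{proof}
The polynomial $\chi(\mu,\cdot)$ is a nonzero multiple of the characteristic polynomial of $B_\mu$. By Proposition \ref{prop:minor}(2) with $l=n$ and Rouch\'e's theorem, $\nu\mapsto F_n(k_0+\mu\eps+\nu\eps^2)$ has $q$ zeros that match its roots up to $O(|\eps|^{1/q})$. The multiplicities $q$ add up to $|I|$, so all branches are obtained.
\end{proof}

\begin{remark}
The terms of order $\s^{1/2}$ are due to \cite{ALLS}. The cases $|I|=1$ and $k_0=0$ are \cite[Theorems 3.7 and 4.5]{HLLS}, the latter going back to \cite{FCA}. For $\mu=0$, the coefficient $\nu$ is left undetermined in \cite[Theorem 2.3]{ALLS}. For $\mu\ne0$, it is computed there for each run of $I$ separately, which corresponds to the diagonal of $B_\mu$. The off-diagonal entries are needed when two runs with a common eigenvalue are separated by a single layer. For example, for $\bm t=(1,1,\frac12,1,1)$, $k_0=\pi$ and $\mu=1$, we get $B_\mu=\frac12\bigl(\begin{smallmatrix}-\ii&1\\1&-\ii\end{smallmatrix}\bigr)$ and $\nu=(-\ii\pm1)/2$.
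\end{remark}

When $\nu$ is real, \eqref{eq:expansion} does not give the leading term of the width. This is the subject of the next theorem.

\begin{theorem}\label{thm:width}
Let $\s\to0_+$.
\begin{enumerate}
\item For every branch of resonances tending to $k_0$, there are $c>0$ and an integer $p$ such that
\[
\im k=-c\,\s^p(1+o(1)),\qquad1\le p\le N-\lfloor|I|/2\rfloor.
\]
\item Let $\nu$ be an algebraically simple eigenvalue of $B_\mu$, with unit eigenvector $\bm\xi\in\ker(J-\mu)$. Let $m_-$ and $m_+$ be the first and last indices $j$ with $\xi_j\ne0$, and put $S_-=\{1,\dots,m_--1\}$ and $S_+=\{m_++1,\dots,n\}$. Then $\chi_{S_\pm}(\mu,\nu)\ne0$, and the branch \eqref{eq:expansion} satisfies
\[
\im k=-\bigl(c_-\s^{p_-}+c_+\s^{p_+}\bigr)(1+o(1)),
\]
where
\[
p_\pm=1+|S_\pm\setminus I|-q_{S_\pm},\qquad c_\pm=\frac{|\xi_{m_\pm}|^2}{t_{m_\pm}|\chi_{S_\pm}(\mu,\nu)|^2}.
\]
\end{enumerate}
\end{theorem}

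\begin{proof}
For (1), we use an argument known from the local theory of stable polynomials \cite[Appendix C]{Knese}. By the Weierstrass preparation theorem and Puiseux's theorem, each branch is a convergent series $k=k_0+\sum_\alpha c_\alpha\s^\alpha$, where $\alpha$ runs over the positive multiples of $1/d$ for some integer $d\geq1$. For each $m\in\Z$, the series with coefficients $c_\alpha\e^{2\pi\ii m\alpha}$ is also a resonance, so its imaginary part is negative for small $\s>0$. Hence there is a least $\alpha$ such that $\im(c_\alpha\e^{2\pi\ii m\alpha})\ne0$ for some $m$, and for this $\alpha$ these numbers are nonpositive for all $m$. If $\alpha$ were not an integer, their sum over $0\le m<d$ would vanish, which is a contradiction. So $\alpha=p$ is an integer and $\im c_p<0$.

By \eqref{eq:expansion}, $\sin\theta_j=O(\eps)$ for $j\in I$. One of the two products in \eqref{eq:lower} has at most $\lfloor(n-|I|)/2\rfloor$ factors with $j\notin I$. Thus $p\le1+\lfloor(n-|I|)/2\rfloor=N-\lfloor|I|/2\rfloor$.

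The proof of (2) has three steps.

\textbf{Step 1: the limiting mode.} Put $\bm\psi=\eps(k-k_0)^{-1}W^\top X\bm a$. By \eqref{eq:system},
\[
\bm a=(\Id-\eps\widetilde\Lambda X)^{-1}W\bm\psi,\qquad(k-k_0)\bm\psi=\eps H\bm\psi.
\]
In particular $\bm\psi\ne0$, and we normalize $|\bm\psi|=1$. Proposition \ref{prop:minor}(1) gives $\bm a=W\bm\psi+O(\eps)$ and
\[
(J-\mu)\bm\psi+\eps(B-\nu)\bm\psi=o(\eps).
\]
So every limit point of $\bm\psi$ lies in $\ker(J-\mu)$. Projecting onto this kernel and dividing by $\eps$, we see that the limit point is an eigenvector of $B_\mu$ for $\nu$, hence a unimodular multiple of $\bm\xi$. Therefore $|a_j^\pm|^2$ tends to $|\xi_j|^2/t_j$ for $j\in I$, and to $0$ otherwise. By \eqref{eq:flux},
\begin{equation}\label{eq:ends}
-\im k=\s(|a_1^-|^2+|a_n^+|^2)(1+o(1)).
\end{equation}

\textbf{Step 2: $\chi_{S_-}(\mu,\nu)\ne0$.} The matrix $J$ is a direct sum, over the runs of $I$, of real symmetric tridiagonal matrices with nonzero off-diagonal entries. Their eigenvalues are simple, and their eigenvectors have nonzero first and last entries. So $\ker(J-\mu)$ has a real orthonormal basis $\bm\xi^1,\dots,\bm\xi^q$ supported on distinct runs, which we order from left to right. Since $B$ couples only equal or consecutive runs, $B_\mu$ is symmetric and tridiagonal in this basis.

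Let $i$ be the first index such that $\bm\xi$ has a nonzero component along $\bm\xi^i$. Then $m_-$ is the first element of a run, so $m_--1\notin I$, and $B_\mu^{S_-}$ is the leading block of order $i-1$ of $B_\mu$. If $i=1$, there is nothing more to prove. If $i>1$, row $i-1$ of $B_\mu\bm\xi=\nu\bm\xi$ gives $(B_\mu)_{i-1,i}=0$. Thus $B_\mu$ is the direct sum of $B_\mu^{S_-}$ and a block with eigenvalue $\nu$. As $\nu$ is simple, it is not an eigenvalue of $B_\mu^{S_-}$.

\textbf{Step 3: the end amplitudes.} Apply Lemma \ref{lem:minor} and Proposition \ref{prop:minor}(2) with $l=m_--1$ and with $\nu+o(1)$ in place of $\nu$. By Steps 1 and 2,
\[
\s|a_1^-|^2=\frac{\s^{1+l}\,|a_{m_-}^-|^2}{|F_l(k)|^2}=c_-\s^{p_-}(1+o(1)).
\]
Reversing the order of the layers preserves \eqref{eq:system} and exchanges $a_1^-$ with $a_n^+$. Apart from the reordering, it changes only the signs of the columns of $W$, so it conjugates $J$ and $B$ by a diagonal matrix of signs. The same argument therefore gives $\chi_{S_+}(\mu,\nu)\ne0$ and $\s|a_n^+|^2=c_+\s^{p_+}(1+o(1))$. Substituting into \eqref{eq:ends} proves (2).
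\end{proof}

\begin{example}
(i) If $I=\{m\}$, then
\begin{equation}\label{eq:simple}
\im k=-\frac{1+o(1)}{t_m}\left(\frac{\s^m}{\prod_{j<m}\sin^2(t_jk_0)}+\frac{\s^{2N-m}}{\prod_{j>m}\sin^2(t_jk_0)}\right).
\end{equation}
If all ratios $t_i/t_j$, $i\ne j$, are irrational, this covers every $k_0\in E\setminus\{0\}$, and each exponent $p=1,\dots,N$ occurs.

(ii) Take $\bm t=(1,2,1,\frac34,\frac54,1,2,2,1,\frac32,\frac12)$ and $k_0=\pi$, as in the numerical example of \cite{ALLS}. The branches with $(\mu,\nu)=(\pm1,\frac16)$ and $(\pm\frac12,\frac13)$ are real up to order $\s$. By Theorem \ref{thm:width}(2), their widths are asymptotic to $\frac3{17}\s^2$ and $\frac{73}{27}\s^3$, respectively.
\end{example}

\subsection{Estimates uniform in the frequency}
We return to the quantities of Theorem \ref{thm:strip}, now without any independence assumption. Let $\Gamma(\s)$ be the infimum of $-\im k$ over all resonances.

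\begin{theorem}\label{thm:uniform}
There are $c,C>0$ such that the following hold for small $\s>0$.
\begin{enumerate}
\item If $t_j/t_N\notin\Z$ for all $j\ne N$, then $c\s^N\le\Gamma(\s)\le C\s^N$. Otherwise, $\Gamma(\s)\ge c\s^{N-1}$.
\item $\displaystyle\sup_{x_1<x_2}\Bigl|\mathcal N(x_1,x_2)-\frac T\pi(x_2-x_1)\Bigr|=2N-1+O(\s^{1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case of (1), $k_0=\pi/t_N$ has $I=\{N\}$, and the claim follows from \eqref{eq:universal} and \eqref{eq:simple}. Suppose now that $t_l/t_N\in\Z$ for some $l\ne N$. Let $k$ be any resonance and let $m$ be as in Lemma \ref{lem:flux}. If $m\ne N$, one product in \eqref{eq:lower} has at most $N-2$ factors, so $-\im k\ge c\s^{N-1}$. If $m=N$, then \eqref{eq:layer} and the maximality of the amplitude in layer $N$ give $\sin\theta_N=O(\eps)$. Hence $\sin\theta_l=O(\eps)$. The product that contains the index $l$ has only $N-2$ other factors, and again $-\im k\ge c\s^{N-1}$.

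For (2), we have $\|X\|\le1$, so \eqref{eq:system} implies $\eps\|\Lambda_j\|\ge1$ for some $j$. The matrix $\Lambda_j$ is normal, with eigenvalues $\cot(\theta_j/2)$ and $-\tan(\theta_j/2)$. Since $|\arctan w|\le\artanh|w|$ for $|w|<1$, we get $\operatorname{dist}(\theta_j,\pi\Z)\le2\artanh\eps$. So for $0\le\s'\le\s$, all zeros of $f(\cdot;\s')$ lie in the union of the open discs of radius $\eta=3\artanh(\eps)/\min_jt_j$ centred on $E$.

Among any $n+1$ points of $E$, two belong to the same progression $(\pi/t_j)\Z$. For small $\s$, each component of the union therefore consists of at most $n$ discs and has diameter at most $2n\eta$. The number of zeros in a component does not depend on $\s'$. Thus the resonances can be matched with the points of the $n$ progressions, with displacement at most $2n\eta$. The number of points of $(\pi/t_j)\Z$ in $(x_1,x_2)$ differs from $t_j(x_2-x_1)/\pi$ by at most $1$, so the supremum is at most $n+O(\eta)$. The interval $(-3n\eta,3n\eta)$ contains the real parts of at least $n$ resonances, so the supremum is at least $n-O(\eta)$.
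\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have found the optimal resonance strip for every complex contrast and all rationally independent lengths. For arbitrary lengths and positive contrast, we have proved the sharp bound \eqref{eq:universal} and the integer power law for the widths. Three questions are not settled here. When the lengths violate the parity condition of Proposition \ref{prop:parity}, the smallest strip is described only implicitly, by Lemma \ref{lem:torus}. When $\nu$ is a multiple real eigenvalue of $B_\mu$, we have no closed formula for the exponent and the constant in Theorem \ref{thm:width}(1). Finally, we do not know whether the remainder in the density law is at most $2N-1$ for every $\delta>0$.

\appendix
\section{Proof of Theorem \ref{thm:strip}(3)}\label{app:count}
We need an elementary lemma.

\begin{lemma}\label{lem:affine}
Let $Q$ be affine in each of $n$ variables and have no zero in the polydisc $\{|z_j-z_j^0|<\varrho_j\text{ for all }j\}$. Then the continuous argument of $Q/Q(z^0)$ that vanishes at $z^0$ is at most $n\pi/2$ in modulus on this polydisc, and
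\[
|Q(z)|\le|Q(z^0)|\prod_j\bigl(1+|z_j-z_j^0|/\varrho_j\bigr)\qquad\text{for all }z\in\C^n.
\]
\end{lemma}

\begin{proof}
We may assume $z^0=0$, $\varrho_j=1$ and $Q(0)=1$. For $z\in\overline{\mathbb D}^{\,n}$, the polynomial $s\mapsto Q(sz)$ is a product of at most $n$ factors $1-\lambda s$ with $|\lambda|\le1$. This gives the bound on the argument. If $z$ is the indicator vector of a set $S$, this polynomial has degree at most $|S|$, and its coefficient of $s^{|S|}$ is the coefficient of $\prod_{j\in S}z_j$ in $Q$. So all coefficients of $Q$ have modulus at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strip}(3)]
Let $h>C_2^*-C_1^*$. We apply the argument principle to $\tilde f(k)=P_+(\zeta(k))$ on the rectangle $[x_1,x_2]\times[C_2^*-h,C_2^*+h]$. By moving $x_1$ and $x_2$ slightly inwards and passing to the limit, we may assume that there is no zero on its boundary.

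By Lemma \ref{lem:polydisc}, $P_+$ and $P_-$ have no zeros in the open polydiscs with radii $R(C_2^*)$ and $R(-C_1^*)$, respectively. By Lemma \ref{lem:affine}, the change of $\arg\tilde f$ along the upper side is at most $n\pi$ in modulus. On the lower side, $\tilde f(k)=-\tau^2\e^{2\ii Tk}P_-(1/\zeta(k))$, so the change differs from $2T(x_2-x_1)$ by at most $n\pi$.

For a vertical side we use Backlund's method \cite[Section 9.4]{Titchmarsh}. Let $k_*$ be its upper end, and put $g(s)=\tilde f(k_*-\ii s)/\tilde f(k_*)$. Apply Lemma \ref{lem:affine} with $z^0=\zeta(k_*)$ and $\varrho_j=|z_j^0|(\e^{2t_jh}-1)$, noting that $\zeta_j(k_*-\ii s)=z_j^0\e^{2t_js}$. With $\lambda=2\e$, we get for complex $|s|\le\lambda h$
\[
|g(s)|\le\prod_j\Bigl(1+\frac{\e^{2\lambda t_jh}-1}{\e^{2t_jh}-1}\Bigr)\le(1+\lambda)^n\e^{2(\lambda-1)Th}\le\e^{2n+9Th}.
\]
The entire function $\frac12\bigl(g(s)+\overline{g(\bar s)}\bigr)$ obeys the same bound and equals $1$ at $s=0$. By Jensen's formula, it has at most $2n+9Th$ zeros in $|s|\le2h$. On $[0,2h]$ it coincides with $\re g$, so the change of $\arg g$ on this segment is at most $\pi(2n+9Th+\frac12)$ in modulus.

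Adding the four sides and dividing by $2\pi$, we find that the remainder is at most $3n+\frac12+9Th<6N+9Th$. It remains to let $h$ decrease to $C_2^*-C_1^*$.
\end{proof}

\section{Proof of Proposition \ref{prop:minor}}\label{app:minor}
\begin{proof}
Put $\kappa=k-k_0=O(\eps)$. By continuity we may assume $\kappa\ne0$. For $j\in I$,
\[
\Lambda_j=\frac1{t_j\kappa}\begin{pmatrix}1&\cos\theta_j^0\\\cos\theta_j^0&1\end{pmatrix}+O(\kappa).
\]
Hence $\widetilde\Lambda=\Lambda^0+O(\eps)$, where $\Lambda^0$ has the blocks $\Lambda_j(k_0)$ for $j\notin I$ and $0$ for $j\in I$. The Neumann series gives
\[
H=W^\top X_0W+\eps\,W^\top(X_0\Lambda^0X_0-\ii X_1)W+O(\eps^2).
\]
The $j$th column of $X_0W$ is $t_j^{-1/2}(e_{j-1}^++\cos\theta_j^0\,e_{j+1}^-)$, with $e_0^+=e_{n+1}^-=0$. Taking scalar products, we obtain the entries \eqref{eq:JB}. This proves (1).

For (2), restrict $\Lambda$, $X$ and $W$ to the layers in $S$, and form $H^S$ from the restricted matrices. By the assumption on $l$, every layer adjacent to an element of $S\cap I$ belongs to $S$. So the computation above gives $H^S=J^S+\eps B^S+O(\eps^2)$. For the restricted matrices, Sylvester's determinant identity gives
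\[
\det(\Id-\eps\Lambda X)=\det(\Id-\eps\widetilde\Lambda X)\,\det(\Id-\eps\kappa^{-1}H^S).
\]
The first factor on the right is $1+O(\eps)$, and $\sin\theta_j=\cos\theta_j^0\,t_j\kappa\,(1+O(\eps^2))$ for $j\in I$. Therefore
\[
F_l(k)=\pm(1+O(\eps))\,\eps^{|S\cap I|}\prod_{j\in S\cap I}t_j\prod_{j\in S\setminus I}\sin\theta_j^0\cdot\det\bigl(\mu-J^S+\eps(\nu-B^S)+O(\eps^2)\bigr).
\]
Write the last matrix in an orthonormal eigenbasis of $J^S$, and divide by $\eps$ the $q_S$ rows that belong to $\ker(J^S-\mu)$. Up to $O(\eps)$, the result is block triangular with diagonal blocks $\nu-B_\mu^S$ and $\diag(\mu-\mu')_{\mu'\ne\mu}$. This proves (2).
\end{proof}

\end{document}
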